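\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\sI}{{\mathsf I}}
\def\endpf{$\blacksquare$\medskip}

\begin{document}

\title[Multi-time Lagrangian $n$-forms]
{Variational formulation of commuting flows in field theory:\\ multi-time Lagrangian $n$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suris characterized commuting Hamiltonian flows by Lagrangian 1-forms and asked for a corresponding theory in higher dimensions. We give such a theory for local flows in any dimension and of any order. Let $L$ be a Lagrangian in $n$ variables without gauge symmetries, and consider symmetries of its Euler-Lagrange equations that commute on solutions. We prove that $L$ extends to a Lagrangian $n$-form which produces exactly the joint system, and whose differential has a double zero on it, if and only if the symmetries are variational up to trivial ones. For identically commuting variational symmetries no assumption on $L$ is needed. For symmetries commuting only on solutions the assumption cannot be dropped: we give a counterexample for every $n\ge 3$. We also characterize Hamiltonian hierarchies in any space dimension, prove a uniqueness theorem, and compute the obstruction to closure of an autonomous Lagrangian form. For $n\ge 2$ this obstruction can be non-zero although the Hamiltonians are in involution. The existence theorems have lattice versions.
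\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Lobb and Nijhoff \cite{LN} proposed to describe a family of compatible equations by a single differential form on the space of all independent variables. Solutions of the family should make the integral of this form critical on every surface. For 1-forms of first order, the theory was worked out by Suris \cite{S1}. He showed that the multi-time Euler-Lagrange equations of a Legendre transformable 1-form are commuting Hamiltonian flows, that commuting Hamiltonian flows come from a 1-form, and that the form is closed on solutions precisely when the Hamilton functions are in involution. His paper ends with the problem of finding an equally complete theory in dimensions two and three.

The Euler-Lagrange equations for forms of higher degree are now known \cite{SV}, \cite{SNC}. Less is known about which systems possess such a form. The link with variational symmetries was found in \cite{S2}. Petrera and Suris \cite{PS} constructed a 1-form from commuting variational symmetries of a mechanical system; see also \cite{CH}. Petrera and Vermeeren \cite{PV} constructed 2-forms for evolutionary hierarchies in one space variable, and recorded the conjecture that hierarchies in higher dimensions are described by forms of higher degree. Vermeeren \cite{V} developed the Hamiltonian theory of 2-forms and left higher degrees for future work. The recent papers \cite{VV}, \cite{Y} also deal with 2-forms. The closest general result is due to Sleigh, Nijhoff and Caudrelier \cite{SNC}. They treat \emph{one} variational symmetry in any dimension. For several commuting symmetries they treat autonomous polynomial 2-forms, indicate that autonomous polynomial forms of higher degree are similar, and pose the non-autonomous, non-polynomial case as an open problem.

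Here we consider the existence problem for smooth Lagrangians of any order, with any numbers of fields, variables and flows. The best answer one could hope for is that variational symmetries which commute on solutions always come from a Lagrangian form. We prove this for all Lagrangians without gauge symmetries, together with a converse (Theorem \ref{th: main}). We prove it for all Lagrangians whatsoever if the symmetries commute identically (Theorem \ref{th: strict}). We show that in the remaining case it is false (Theorem \ref{th: counter}). This answers the existence question of \cite{SNC}. Theorem \ref{th: Ham} confirms the conjecture recorded in \cite{PV} for hierarchies with local flows and a local symplectic operator. Theorems \ref{th: unique} and \ref{th: closed} deal with uniqueness and closure. The equivalence of closure and involutivity, known for 1-forms \cite{S1} and for certain 2-forms \cite{SV}, \cite{V}, does not hold in general.

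Several of our tools are borrowed. The double zero criterion is from \cite{PV}, \cite{SNC}. Lemma \ref{lem: rows} is the standard exactness property of the variational bicomplex \cite{A}, and Lemma \ref{lem: vanish} adapts the argument of Vinogradov's two-line theorem \cite{Vi}. Our inductions are descent arguments of the kind used in \cite{BBH} and for homotopy moment maps \cite{CFRZ}, \cite{B}; the obstruction to closure is an analogue of the cocycle in \cite{CFRZ}. Forms modulo the square of the contact ideal occur in Druzhkov's internal Lagrangians \cite{D}. The automorphism $\Phi$ below is modelled on one from equivariant cohomology \cite{K}.

Section \ref{sect: results} contains the statements and Section \ref{sect: proofs} the general proofs. Lattice systems are treated in Section \ref{sect: lattice}. Sections \ref{sect: cmc} and \ref{sect: gauge} give the two examples on which the negative results rest.

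%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic construction in the continuous case}
\label{sect: results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The field $u$ takes values in $\bbR^N$ and depends on $x\in\bbR^n$ and $t\in\bbR^m$, where $n,m\ge1$. Let $\cA$ be the algebra of smooth functions of $x$ and of finitely many $x$-derivatives $u_I$. Let $\cB\supset\cA$ be the algebra of smooth functions of $x$, $t$ and of finitely many derivatives with respect to all variables. The total derivatives are $D_i=D_{x_i}$ and $D_{t_\alpha}$, and a \emph{divergence} is an expression $\sum_i D_if_i$. We write $\ell_f$ for the linearization of $f$ and $\ell_f^*$ for its formal adjoint. We set $\nu=dx_1\wedge\dots\wedge dx_n$ and $\nu_i=\iota_{\partial/\partial x_i}\nu$. A function or form is \emph{basic} if it does not involve the field, \emph{$t$-independent} if it does not contain $t$ explicitly, and \emph{autonomous} if it contains neither $x$ nor $t$ explicitly.

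Let $\cL$ be a form on $\bbR^{n+m}$ with coefficients in $\cB$, of degree less than $n+m$. A field is \emph{critical} if it is a critical point of $\int_\Gamma\cL$ for every compact oriented surface $\Gamma$ of the corresponding dimension, with respect to variations vanishing near $\partial\Gamma$. This holds if and only if the field satisfies the \emph{multi-time Euler-Lagrange equations}
\begin{equation}\label{eq: EL}
\delta d\cL=0,
\end{equation}
see \cite{SV}, \cite{SNC}. Here $\delta$ is the vertical differential, so (\ref{eq: EL}) says that the partial derivatives of the coefficients of $d\cL$ with respect to all jet variables vanish. The equivalence is Stokes' theorem, since every small piece of a surface is part of a boundary.

Fix a Lagrangian $L\in\cA$. Set $E=\delta L/\delta u$, and let $\cI\subset\cA$ be the ideal generated by all $D_IE_a$. For $Q\in\cA^N$ set $V_Q=\sum (D_IQ^a)\,\partial/\partial u^a_I$. One calls $Q$ a \emph{variational symmetry} if $V_QL$ is a divergence. In this case $V_QE=-\ell_Q^*E$, so that $V_Q\cI\subset\cI$ \cite[Ch.~5]{O}. We consider the system
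\begin{equation}\label{eq: system}
E=0,\qquad R_\alpha:=u_{t_\alpha}-Q_\alpha=0,\quad \alpha=1,\ldots,m,
\end{equation}
with $Q_\alpha\in\cA^N$, and write $V_\alpha=V_{Q_\alpha}$. We always assume that the flows are symmetries which commute on solutions:
\begin{equation}\label{eq: compat}
V_\alpha\cI\subset\cI,\qquad V_\alpha Q_\beta-V_\beta Q_\alpha\in\cI.
\end{equation}
Membership of a vector or a form in an ideal of functions refers to its coefficients. Let $\cJ\subset\cB$ be the ideal generated by $E$, the $R_\alpha$ and all their total derivatives. Elements of $\cJ^2$ are called \emph{double zeros}.

\begin{definition}
A form $\cL$ is \emph{admissible} if $\delta d\cL\in\cJ$. It is \emph{faithful} if the coefficients of $\delta d\cL$ and their total derivatives generate $\cJ$. An $n$-form is an \emph{extension} of $L$ if its coefficient of $\nu$ equals $L$.
\end{definition}

Thus the critical fields of a faithful form are exactly the solutions of (\ref{eq: system}). If $d\cL\in\cJ^2$, then $\cL$ is admissible and closed on solutions.

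\begin{definition}
We say that $L$ has \emph{no gauge symmetries} if all its Noether identities are trivial: whenever $\sum g^I_aD_IE_a=0$ with $g^I_a\in\cA$, all $g^I_a$ lie in $\cI$.

We say that $L$ is \emph{of solved form} if, for some invertible matrix $M$ over $\cA$ and $e=ME$, the functions $D_Ie_a$, together with $x$ and a subset $w$ of the jet variables, are global coordinates. This means that they take arbitrary real values, and that each $u^a_I$ is a smooth function of finitely many of them. For autonomous $L$, the matrix $M$ is required to be autonomous.
\end{definition}

The second property implies the first, because the $D_IE_a$ and the $D_Ie_a$ are related by an invertible block triangular matrix. It holds for equations in Cauchy-Kovalevskaya form. More generally, it holds whenever $e_a=u^a_{I_a}-f_a$, where $f_a$ involves only derivatives that precede $u^a_{I_a}$ in a fixed ranking.
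\medskip

{\bf Example.} The sine-Gordon Lagrangian $\frac12u_xu_y-\cos u$ is of solved form, with $e=u_{xy}-\sin u$. For its variational symmetries $Q_1=u_{xxx}+\frac12u_x^3$ and $Q_2=u_{yyy}+\frac12u_y^3$ one finds
\[
V_1Q_2-V_2Q_1=9u_{xy}(u_xD_ye-u_yD_xe).
\]
So even in classical examples the flows may commute on solutions only.

\begin{theorem}\label{th: main}
Suppose that $L$ has no gauge symmetries. The following are equivalent.
\begin{itemize}
\item[(a)] Each $Q_\alpha$ is congruent modulo $\cI$ to a variational symmetry.
\item[(b)] $L$ has an extension $\cL$ such that $d\cL$ is basic modulo $\cJ^2$.
\item[(c)] $L$ has a faithful extension $\cL$, polynomial in $t$, with $d\cL\in\cJ^2$.
\end{itemize}
The implication {\rm (b)}$\Rightarrow${\rm (a)} holds for every $L$.
\end{theorem}

\begin{theorem}\label{th: strict}
Let the $Q_\alpha$ be variational symmetries. Suppose that either
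\begin{itemize}
\item[(i)] $V_\alpha Q_\beta=V_\beta Q_\alpha$ identically, with $L$ arbitrary, or
\item[(ii)] $L$ is of solved form.
\end{itemize}
Then $L$ has a faithful $t$-independent extension with $d\cL\in c+\cJ^2$, where $c$ is basic. If $L$ and the $Q_\alpha$ are autonomous, then $\cL$ can be chosen autonomous and $c$ constant. If explicit dependence on $x$ and $t$ is allowed, one can achieve $c=0$.
\end{theorem}

The next theorem is the field-theoretic counterpart of \cite[Theorems 2 and 4]{S1}. Here there is no Lagrangian $L$, so that $\cI=0$, and the $x_i$ are space variables. The hierarchy $u_{t_\alpha}=Q_\alpha$ is \emph{Hamiltonian}, with momentum $p\in\cA^N$ and densities $H_\alpha\in\cA$, if
\begin{equation}\label{eq: Ham}
KQ_\alpha=\frac{\delta H_\alpha}{\delta u},\qquad K=\ell_p^*-\ell_p.
\end{equation}
No non-degeneracy of the operator $K$ is required.

\begin{theorem}\label{th: Ham}
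Consider $m\ge2$ commuting flows $u_{t_\alpha}=Q_\alpha$ in $n$ space variables. If (\ref{eq: Ham}) holds, then there is a faithful $t$-independent $(n+1)$-form $\cL$, with $d\cL$ basic modulo $\cJ^2$, whose coefficients of $dt_\alpha\wedge\nu$ are
\begin{equation}\label{eq: Legendre}
L_\alpha=\langle p,u_{t_\alpha}\rangle-H_\alpha.
\end{equation}
It can be chosen autonomous if the data are. Conversely, every admissible $t$-independent $(n+1)$-form can be changed, by an exact form and a double zero, into one with coefficients (\ref{eq: Legendre}), where $p$ and $H_\alpha$ satisfy (\ref{eq: Ham}).
\end{theorem}

\begin{theorem}\label{th: unique}
Let $L$ be of solved form. For every admissible extension, $d\cL$ is basic modulo $\cJ^2$. Any two admissible extensions differ by the sum of an exact form, a double zero and a basic form. If the data and both extensions are autonomous, then the double zero, the basic form and a primitive of the exact form can be chosen autonomous.
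\end{theorem}

We turn to closure. Denote the $n+m$ independent variables by $\zeta_\mu$, and let $\iota_\mu$ be the contraction with the evolutionary vector field of characteristic $\partial u/\partial\zeta_\mu$.

\begin{theorem}\label{th: closed}
Let the system (\ref{eq: system}) and the admissible form $\cL$ be autonomous.
\begin{itemize}
\item[(a)] There is an autonomous form $\Theta$ of vertical degree one with $\delta\cL+d\Theta\in\cJ$. With $\omega=\delta\Theta$, one has
\begin{equation}\label{eq: closure}
d\cL\equiv\sum_{\lambda<\mu}d\zeta_\lambda\wedge d\zeta_\mu\wedge\iota_\lambda\iota_\mu\omega \pmod{\cJ}.
\end{equation}
\item[(b)] If $L$ is of solved form and $\cL$ extends $L$, then $d\cL$ is congruent modulo $\cJ^2$ to a constant form $c$ which depends only on $L$ and the flows. One has $c=0$ as soon as (\ref{eq: system}) has a constant or travelling wave solution $u=f(\sum k_\mu\zeta_\mu)$.
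\item[(c)] For every $n\ge2$ there is a system as in {\rm (b)} whose Noether charges are in involution and for which $c\neq0$.
\end{itemize}
\end{theorem}

The form $\omega$ is the symplectic multiform of \cite{CS}. For the 1-forms of \cite{S1} one has $\Theta=\langle p,\delta u\rangle$, and the coefficients in (\ref{eq: closure}) are the Poisson brackets of the Hamilton functions. This is \cite[Theorem 3]{S1}.

Finally, the hypothesis of Theorem \ref{th: main} cannot be removed.

\begin{theorem}\label{th: counter}
For every $n\ge3$ there is an autonomous quadratic Lagrangian $L$, with two autonomous polynomial variational symmetries satisfying (\ref{eq: compat}), such that no extension of $L$ has all smooth solutions of (\ref{eq: system}) among its critical fields. Extensions of any finite order and with any smooth dependence on $x$ and $t$ are allowed here.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
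\section{Proofs of the main theorems in the continuous case}
\label{sect: proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Omega=\bigoplus\Omega^{p,q}$ be the algebra of forms with coefficients in $\cA$, where $p$ counts the factors $\delta u^a_I$ and $q$ the factors $dx_i$. Set $d_x=\sum dx_i\wedge D_i$ and $d_0=d_x+\delta$. Cohomology refers to $d_0$ and to the total degree. An evolutionary vector field acts on $\Omega$ by $V=d_0\iota_V+\iota_Vd_0$. Integration of this identity along the scaling $u\mapsto\lambda u$ gives $\sigma-\sigma|_{u=0}=d_0\mathsf H\sigma+\mathsf Hd_0\sigma$, with an operator $\mathsf H$ that annihilates basic forms. Hence:
\begin{equation}\label{eq: P}
\text{if $d_0\sigma$ is basic, then $\sigma$ is $d_0$-exact up to a basic form.}
\end{equation}
For autonomous data, all constructions of this section except those involving polynomials in $t$ can be carried out with autonomous functions.

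\begin{lemma}\label{lem: rows}
Let $M$ be an $\cA$-module with commuting operators $D_i$ obeying the Leibniz rule. Let $U$ be a free $\cA$-module with a basis of the form $D_Iv^a$. Then each element of $M\otimes_\cA U$ is uniquely a finite sum $\sum D_I(m^I_a\otimes v^a)$. The complex of forms in $dx$ with coefficients in $M\otimes_\cA U$ is $d_x$-exact in degrees $q<n$.
\end{lemma}

{\em Proof.} The first claim holds because $D_I(m\otimes v^a)=m\otimes D_Iv^a$ up to terms of lower order. It identifies $M\otimes U$ with a sum of copies of $M[\xi_1,\ldots,\xi_n]$, on which $D_i$ is multiplication by $\xi_i$. The complex becomes the Koszul complex of $\xi_1,\ldots,\xi_n$. \endpf

The number of generators $v^a$ may be infinite. The lemma also holds over $\cB$, either for the $n$ operators $D_i$ or for all $n+m$ total derivatives.

Let $\cK\subset\Omega$ be the ideal generated by $\cI$ and all $\delta u^a_I$. Its powers are preserved by $d_0$ and the $V_\alpha$. So is the summand $\cS$ in
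\[
\cK^2=\cI^2\Omega^{0,\bullet}\oplus\cS,\qquad
\cS=\cI\Omega^{1,\bullet}\oplus\bigoplus_{p\ge2}\Omega^{p,\bullet}.
\]

\begin{lemma}\label{lem: vanish}
{\rm (a)} $H^j(\cS)=0$ for $j\le n$. If $\cI=0$, this holds for $j\le n+1$.

{\rm (b)} If $L$ has no gauge symmetries, then $H^j(\cK/\cK^2)=0$ for $j<n$.

{\rm (c)} If $L$ is of solved form, then $H^j(\cK^2)=0$ for $j\le n$.
\end{lemma}

{\em Proof.} (a) Each row of $\cS$ is $d_x$-exact for $q<n$. For $p=1$ this is Lemma \ref{lem: rows} with $M=\cI$. For $p\ge2$, note that $\Omega^{p,0}$ is a direct summand of $\Omega^{p-1,0}\otimes\Omega^{1,0}$, compatibly with the $D_i$. In the stated degrees, every component of a cocycle has $q<n$. The component with the least $p$ is $d_x$-closed, so it can be removed by subtracting a coboundary. Repeating this removes all components.

(b) By assumption, $\cI/\cI^2$ is free over $\cA/\cI$ with basis $D_IE_a$. The complex $\cK/\cK^2$ has two rows, with coefficients in $\cI/\cI^2$ and in $\Omega^{1,0}/\cI\Omega^{1,0}$. Both are exact for $q<n$ by Lemma \ref{lem: rows} with $M=\cA/\cI$. Conclude as in (a).

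(c) Write $e$ for the collection of all $D_Ie_a$. By Taylor's formula, $\cK^s/\cK^{s+1}$ consists of the homogeneous polynomials of degree $s$ in $e,\delta e,\delta w$, whose coefficients are forms in $dx$ over $\cA/\cI$. On it, $\delta$ acts by $e\mapsto\delta e$ only. The monomials containing some $e$ or $\delta e$ span a subcomplex. It is $\delta$-acyclic by the polynomial Poincar\'e lemma, and hence $d_0$-acyclic. The quotient is the $d_x$-complex with coefficients in $\Lambda^sC$, shifted in degree by $s$. Here $C$ is defined by the exact sequence of free $\cA/\cI$-modules
\[
0\to\langle\delta e\rangle\to\Omega^{1,0}/\cI\Omega^{1,0}\to C\to0.
\]
Tensor this sequence with $\Lambda^{s-1}C$. Lemma \ref{lem: rows} applies to the first two terms, so the $d_x$-complex of the third is exact for $q\le n-2$. The same then holds for its direct summand $\Lambda^sC$. Therefore $H^j(\cK^s/\cK^{s+1})=0$ for $j\le n+s-2$.

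It follows that a cocycle of $\cK^2$ of degree $j\le n$ is cohomologous to one in $\cK^{n+2}$. The coefficients of the latter lie in $\cI^2$. Now $(\Omega,d_0)$ is the de Rham complex of the jet space, with $\delta u_I=du_I-\sum_i(D_iu_I)dx_i$. In the coordinates $(x,w,e)$, the homotopy $e\mapsto\lambda e$ gives a primitive whose coefficients again lie in $\cI^2$. \endpf

Next we add the times. Let $\widehat\Omega=\bbR[t,dt]\otimes\Omega$, and define $\widehat\cK$ and $\widehat\cS$ likewise. Let $\cF^k$ consist of the forms with at least $k$ factors $dt$. Set $d_t=\sum dt_\alpha\wedge\partial/\partial t_\alpha$ and
\[
\bD=d_0+\nabla-\sum_{\alpha<\beta}dt_\alpha\wedge dt_\beta\wedge\iota_{[V_\alpha,V_\beta]},
\qquad \nabla=d_t+\sum_\alpha dt_\alpha\wedge V_\alpha.
\]
By (\ref{eq: compat}), $\bD$ preserves $\widehat\cK$ and $\widehat\cK^2$. It preserves $\widehat\cS$ if the $V_\alpha$ commute. Define an automorphism $\Phi$ of $\widehat\Omega$, and a homomorphism $h$ from $\widehat\Omega$ to forms on $\bbR^{n+m}$ with coefficients in $\cB$. Both fix functions, $dx$ and $dt$, and
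\[
\Phi(\delta u_I)=\delta u_I-\sum_\alpha D_IQ_\alpha\,dt_\alpha,\qquad
h(\delta u_I)=\sum_\alpha D_IR_\alpha\,dt_\alpha.
\]

\begin{lemma}\label{lem: twist}
One has $\Phi\bD=(d_0+d_t)\Phi$, $\bD^2=0$, $h\bD=dh$ and $h(\widehat\cK^2)\subset\cJ^2$.
\end{lemma}

{\em Proof.} The map $\Phi$ commutes with the $D_i$, hence with $d_x$. The remaining parts of the first identity are derivations, so it suffices to check them on generators. For $f\in\cA$ one has $\delta f=\Phi(\delta f+\sum V_\beta f\,dt_\beta)$. Using this with $f=q_\alpha=D_IQ_\alpha$, we get
\[
\delta\Phi(\delta u_I)=\sum_\alpha dt_\alpha\wedge\delta q_\alpha
=\Phi\Big(\sum_\alpha dt_\alpha\wedge\delta q_\alpha+\sum_{\alpha,\beta}V_\beta q_\alpha\,dt_\alpha\wedge dt_\beta\Big),
\]
as required. The second identity follows. For the third, write $h=h_0\Phi$ with $h_0(\delta u_I)=\sum D_Iu_{t_\alpha}dt_\alpha$; the chain rule gives $h_0(d_0+d_t)=dh_0$. Finally, $h(\widehat\cK)\subset\cJ$. \endpf

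Our task is thus to find forms that are $\bD$-closed modulo $\widehat\cK^2$. Integration by parts gives $\theta\in\Omega^{1,n-1}$ with
\[
\delta L\wedge\nu+d_x\theta=\varepsilon:=\langle E,\delta u\rangle\wedge\nu.
\]

\begin{lemma}\label{lem: faithful}
Let $\rho\in L\nu+\theta+\cF^1$ be an $n$-form with $\bD\rho\in c+\widehat\cK^2$, where $c$ is basic. Then
\[
\cL=h(\rho)-\frac12\sum_\alpha|R_\alpha|^2\,dt_\alpha\wedge\nu_1
\]
is a faithful extension of $L$, and $d\cL\in c+\cJ^2$.
\end{lemma}

{\em Proof.} By Lemma \ref{lem: twist}, only faithfulness needs proof. The terms of $\bD\rho$ containing $\nu$ are $\varepsilon+\sum G_\alpha dt_\alpha\wedge\nu$ with $G_\alpha\in\cA[t]$. So the coefficient of $dt_\alpha\wedge\nu$ in $d\cL$ is
\[
\langle E,R_\alpha\rangle+G_\alpha+\tfrac12D_1|R_\alpha|^2.
\]
Its derivatives with respect to $u_{x_1t_\alpha}$ and $u_{t_\alpha}$ are $R_\alpha$ and $E+D_1R_\alpha$. \endpf

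If $Q_\alpha$ is a variational symmetry, we write $V_\alpha L\,\nu=d_xM_\alpha+c_\alpha\nu$ with a constant $c_\alpha$. One can always take $c_\alpha=0$. For autonomous data we take instead $c_\alpha=V_\alpha L|_{u=0}$; then the usual homotopy formula \cite[Ch.~5]{O} gives an autonomous $M_\alpha$. Set $c'=\sum c_\alpha dt_\alpha\wedge\nu$.

\begin{lemma}\label{lem: start}
If the $Q_\alpha$ are variational symmetries, there is a $t$-independent $n$-form $\rho'\in L\nu+\theta+\cF^1$ with $\bD\rho'\in c'+\widehat\cS+\cF^2$.
\end{lemma}

{\em Proof.} The form $\xi_\alpha=V_\alpha\theta-\delta M_\alpha\in\Omega^{1,n-1}$ satisfies
\[
d_x\xi_\alpha=V_\alpha(\varepsilon-\delta L\wedge\nu)+\delta(V_\alpha L)\wedge\nu=V_\alpha\varepsilon\in\cI\Omega^{1,n}.
\]
By Lemma \ref{lem: rows} there is $\eta_\alpha\in\Omega^{1,n-2}$ with $\xi_\alpha-d_x\eta_\alpha\in\cI\Omega^{1,n-1}$. Put
$\rho'=L\nu+\theta+\sum dt_\alpha\wedge(M_\alpha+\eta_\alpha)$. Modulo $\cF^2$,
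\[
\bD\rho'=\varepsilon+\delta\theta+c'+\sum_\alpha dt_\alpha\wedge(\xi_\alpha-d_x\eta_\alpha-\delta\eta_\alpha),
\]
and this lies in $c'+\widehat\cS$. \endpf

{\em Proof of Theorem \ref{th: main}.} (a)$\Rightarrow$(c). Changing the $Q_\alpha$ by elements of $\cI$ affects neither $\cJ$ nor (\ref{eq: compat}). So we may assume that they are variational symmetries.

The main observation is that \emph{each $V_\alpha$ acts as zero on $H^j(\Omega/\cK^2)$ for $j<n$.} Indeed, let $\sigma$ have degree $j$ and $d_0\sigma\in\cK^2$. Then $V_\alpha\sigma=d_0\iota_{V_\alpha}\sigma+\chi$, where $\chi=\iota_{V_\alpha}d_0\sigma\in\cK$. Since $d_0\chi=V_\alpha d_0\sigma\in\cK^2$, the form $\chi$ is a cocycle of $\cK/\cK^2$. It is a coboundary by Lemma \ref{lem: vanish}(b).

We now compute modulo $\widehat\cK^2$. Suppose that an $n$-form $\rho\in L\nu+\theta+\cF^1$ satisfies
\[
\bD\rho=\sigma_k+\sigma_{k+1}+\cdots,\qquad k\ge2,
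\]
where $\sigma_l$ has $l$ factors $dt$. Lemma \ref{lem: start}, with $c'=0$, provides such a form for $k=2$. From $\bD^2=0$ we get $d_0\sigma_k=0$ and $\nabla\sigma_k+d_0\sigma_{k+1}=0$. So $\sigma_k$ defines a $\nabla$-closed element of
\[
\bbR[t,dt]\otimes H^{n+1-k}(\Omega/\cK^2).
\]
As $n+1-k<n$, we have $\nabla=d_t$ on this space. By the polynomial Poincar\'e lemma, $\sigma_k=\nabla\tau+d_0\eta$, where $d_0\tau=0$ and the $n$-forms $\tau$, $\eta$ have $k-1$ and $k$ factors $dt$, respectively. Replacing $\rho$ by $\rho-\tau-\eta$ raises $k$ by one and keeps $\rho$ in $L\nu+\theta+\cF^1$. At $k=n+2$ we have $\bD\rho\in\widehat\cK^2$, and Lemma \ref{lem: faithful} gives (c).

The implication (c)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(a). For a multi-index $A\neq0$ set
\[
r_A=D_{t_1}^{A_1}\cdots D_{t_m}^{A_m}u-V_1^{A_1}\cdots V_m^{A_m}u.
\]
The functions $x$, $t$, $u_I$, $D_Ir_A$ are coordinates for $\cB$. Modulo the $D_IR_\alpha$ one has $D_{t_\alpha}f\equiv V_\alpha f$ for $f\in\cA$. By (\ref{eq: compat}) it follows that, modulo these functions and $\cI$, the operator $D_{t_\alpha}$ raises the index $A_\alpha$ of $r_A$ by one. Hence
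\begin{equation}\label{eq: J}
\text{$\cJ$ is the ideal generated by $\cI$ and the $D_Ir_A$.}
\end{equation}
Setting $t=0$ and all $D_Ir_A=0$ therefore defines a homomorphism $\cB\to\cA$ which commutes with the $D_i$ and maps $\cJ$ into $\cI$. The coefficient of $dt_\alpha\wedge\nu$ in $d\cL$ is $D_{t_\alpha}L$ plus a divergence, and any function of $x$ is a divergence. Applying the homomorphism, we find that $V_\alpha L$ lies in $\cI^2$ up to a divergence. Integration by parts gives $V_\alpha L=\langle T_\alpha,E\rangle$ up to a divergence, with $T_\alpha\in\cI$. So $Q_\alpha-T_\alpha$ is a variational symmetry. \endpf

To avoid explicit dependence on $t$, we extend the differential of $\rho$ first and integrate afterwards.

\begin{lemma}\label{lem: extend}
Let $\cT=\cK^2$, or let $\cT=\cS$ and let the $V_\alpha$ commute. Suppose that $H^j(\cT)=0$ for $j\le l$. Let $\beta\in\widehat\cT+\cF^2$ be a $t$-independent $\bD$-closed $(l+1)$-form. Then there are $t$-independent forms $\rho'',c''\in\cF^2$, with $c''$ basic and closed, such that $\beta+\bD\rho''\in c''+\widehat\cT$.
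\end{lemma}

{\em Proof.} Let $\Xi\in\widehat\cT$ be the part of $\beta$ with at most one factor $dt$. Then $\bD\Xi\in\widehat\cT\cap\cF^2$. Suppose that $\bD\Xi\in\cF^k$ with $k\ge2$. Its part with $k$ factors $dt$ is $d_0$-closed, and its coefficients lie in $\cT$ and have degree $l+2-k\le l$. So this part has a $t$-independent $d_0$-primitive in $\widehat\cT\cap\cF^k$, which we subtract from $\Xi$. After finitely many steps, $\bD\Xi=0$ and $\Xi-\beta\in\cF^2$.

By Lemma \ref{lem: twist}, the form $\Phi(\Xi-\beta)\in\cF^2$ is $d_0$-closed. Applying (\ref{eq: P}) to its coefficients, we write it as $d_0\gamma-c''$ with $\gamma,c''\in\cF^2$ and $c''$ basic. Then $\rho''=\Phi^{-1}\gamma$ satisfies $\beta+\bD\rho''=\Xi+c''$. \endpf

{\em Proof of Theorem \ref{th: strict}.} Take $\rho'$ from Lemma \ref{lem: start}. Apply Lemma \ref{lem: extend} with $l=n$ and $\beta=\bD\rho'-c'$, using $\cT=\cS$ in case (i) and $\cT=\cK^2$ in case (ii). Lemma \ref{lem: vanish} supplies the hypothesis. Then apply Lemma \ref{lem: faithful} to $\rho=\rho'+\rho''$ and $c=c'+c''$. For autonomous data all these forms are autonomous.

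For the last claim, note that $c'=-d(\sum c_\alpha x_1dt_\alpha\wedge\nu_1)$. A primitive of $c''$ is obtained by replacing the first factor $dt_\alpha$ of each term by $t_\alpha$. Neither primitive contains $\nu$, so both can be subtracted from $\cL$. \endpf

{\em Proof of Theorem \ref{th: Ham}.} By (\ref{eq: Ham}) and integration by parts, there are $\eta_\alpha\in\Omega^{1,n-1}$ with
\[
d_x\eta_\alpha=\big(\langle V_\alpha p,\delta u\rangle-\langle Q_\alpha,\delta p\rangle+\delta H_\alpha\big)\wedge\nu.
\]
Set
\[
\rho'=\langle p,\delta u\rangle\wedge\nu+\sum_\alpha dt_\alpha\wedge\big((\langle p,Q_\alpha\rangle-H_\alpha)\nu+\eta_\alpha\big).
\]
Modulo $\cF^2$, the form $\bD\rho'$ equals $\sum\delta p_a\wedge\delta u^a\wedge\nu-\sum dt_\alpha\wedge\delta\eta_\alpha\in\widehat\cS$. Lemmas \ref{lem: vanish}(a) and \ref{lem: extend}, with $l=n+1$, give $\rho\in\rho'+\cF^2$ such that $\bD\rho$ is basic modulo $\widehat\cS$. Then $h(\rho)$ has the coefficients (\ref{eq: Legendre}), and $dh(\rho)$ is basic modulo $\cJ^2$.

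For $\alpha<\beta$, the coefficient of $dt_\alpha\wedge dt_\beta\wedge\nu$ in $dh(\rho)$ is
$\langle\ell_pR_\alpha,R_\beta\rangle-\langle\ell_pR_\beta,R_\alpha\rangle$ plus a basic function. Adding $G\,dt_\alpha\wedge dt_\beta\wedge\nu_i$ to $h(\rho)$ adds $D_iG$ to this coefficient. Using only double zeros $G$, we can thus turn its non-basic part into
\[
\langle R_\alpha,KR_\beta\rangle+\tfrac12D_1\big(|R_\alpha|^2+|R_\beta|^2\big).
\]
The derivative with respect to $u_{x_1t_\alpha}$ is $R_\alpha$. The derivative with respect to $u_{x_1t_\beta}$ is $R_\beta$ modulo $R_\alpha$. So the resulting form is faithful.

Conversely, let $\cL$ be admissible and $t$-independent. Since $n+1<n+m$, Lemma \ref{lem: rows} for all total derivatives, with $M=\cB/\cJ$, gives a $t$-independent $\Theta$ with $\delta\cL+d\Theta\in\cJ$. Let $\Theta_0\wedge\nu$ be its term without $dt$. Write $\simeq$ for equality modulo $\cJ$ and divergences. Then $\delta L_\alpha\simeq D_{t_\alpha}\Theta_0$. By (\ref{eq: J}) and integration by parts,
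\[
\Theta_0\simeq\langle p,\delta u\rangle+\sum_A\langle g_A,\delta r_A\rangle\simeq\langle p,\delta u\rangle+\delta G,
\qquad G=\sum_A\langle g_A,r_A\rangle,
\]
with $p,g_A\in\cA^N$. Replace $\cL$ by $\cL-d(G\nu)$. Then $f_\alpha=L_\alpha-\langle p,u_{t_\alpha}\rangle$ satisfies
\[
\delta f_\alpha\simeq\langle V_\alpha p,\delta u\rangle-\langle Q_\alpha,\delta p\rangle\simeq-\langle KQ_\alpha,\delta u\rangle.
\]
By Taylor's formula, $f_\alpha=-H_\alpha+\sum\langle f_{\alpha A},r_A\rangle$ up to a divergence and a double zero, with $H_\alpha\in\cA$ and $f_{\alpha A}\in\cA^N$. Thus also
$\delta f_\alpha\simeq-\langle\delta H_\alpha/\delta u,\delta u\rangle+\sum\langle f_{\alpha A},\delta r_A\rangle$.
The uniqueness statement of Lemma \ref{lem: rows} gives $f_{\alpha A}=0$ and (\ref{eq: Ham}). The divergences are removed by adding exact forms $d(G_{\alpha i}\,dt_\alpha\wedge\nu_i)$. \endpf

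{\em Proof of Theorem \ref{th: unique}.} By (\ref{eq: J}), the ideal $\cJ$ is generated by the coordinates $D_Ie_a$ and $D_Ir_A$, and the other coordinates are $x,t,w$. If $\delta f\in\cJ$, then by Taylor's formula $f$ is a function of $x,t$ plus a double zero. This is the first claim.

Regard $\cB$ as the algebra $\cA$ of the fields $u,r_A$, with parameters $t$, and define $\cK$ from $\cJ$ instead of $\cI$. The proofs of (\ref{eq: P}) and of Lemma \ref{lem: vanish}(c) apply without change, since the latter used only the coordinate property. Call a form in $dx$, $dt$ \emph{negligible} if it is the sum of a double zero and a basic form. We claim that a form $\beta$ in $dx$ of degree less than $n$, with $d_x\beta$ negligible, is $d_x$-exact up to a negligible form.

Indeed, $d_x\delta\beta\in\cJ$, so Lemma \ref{lem: rows} gives $\eta$ with $\delta\beta+d_x\eta\in\cJ$. Then $d_0(\beta+\eta)=\kappa+b$ with $\kappa\in\cK^2$ and $b$ basic. Since $\cK$ contains no non-zero basic form, $d_0\kappa=0$. So $\kappa=d_0\kappa'$ with $\kappa'\in\cK^2$. Apply (\ref{eq: P}) to $\beta+\eta-\kappa'$ and take the component of vertical degree zero. This proves the claim.

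The difference of two admissible extensions has a negligible differential, and each of its terms contains a $dt$. The claim applies to the coefficients of the terms with the fewest factors $dt$. Subtracting an exact and a negligible form, we remove these terms and create only terms with more factors $dt$. Induction completes the proof. It works equally with autonomous functions. \endpf

{\em Proof of Theorem \ref{th: closed}} (a), (b). The form $\Theta$ exists by Lemma \ref{lem: rows}. Set $\sI=\sum d\zeta_\mu\wedge\iota_\mu$. This operator is $\cB$-linear and commutes with $d$. On autonomous forms $D_{\zeta_\mu}=\iota_\mu\delta+\delta\iota_\mu$, so that $d=\sI\delta-\delta\sI$. Since $\sI\cL=0$ and $\sI^2\Theta=0$, we obtain
\[
d\cL=\sI\delta\cL\equiv-\sI d\Theta\pmod{\cJ},\qquad
\sI^2\omega=\sI(d\Theta+\delta\sI\Theta)=\sI d\Theta+d\sI\Theta=2\,\sI d\Theta.
\]
Hence $d\cL\equiv-\frac12\sI^2\omega$, which is (\ref{eq: closure}). The first claim of (b) follows from Theorem \ref{th: unique}. On a travelling wave all $\iota_\mu$ are multiples of a single contraction, so $\iota_\lambda\iota_\mu\omega=0$. \endpf

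Part (c) is proved in Section \ref{sect: cmc}, and Theorem \ref{th: counter} in Section \ref{sect: gauge}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction and proofs in the lattice case}
\label{sect: lattice}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let some or all of the $x_i$ run over $\bbZ$, while the times remain continuous. For a lattice direction let $T_i$ be the shift, and set $D_i=T_i-1$. The symbol $D_I$ now denotes a product of total derivatives in the continuous directions and of integer powers of the shifts, and $u_I=D_Iu$. With these conventions the definitions of $d$, $E$, $\cI$, $\cJ$ and of variational symmetries keep their meaning. We take (\ref{eq: EL}) as the definition of the multi-time Euler-Lagrange equations. Semi-discrete 2-forms of this kind were studied in \cite{SlV}.

\begin{theorem}\label{th: lattice}
Theorems \ref{th: main}, \ref{th: strict}{\rm (i)} and \ref{th: Ham} hold in this setting.
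\end{theorem}

{\em Proof.} In Lemma \ref{lem: rows} the shifts are assumed to act invertibly and multiplicatively. The complex is then the Koszul complex of the regular sequence formed by the $\xi_i$ and the $T_i-1$, acting on polynomials in $\xi_i$ and $T_i^{\pm1}$. So the lemma holds, and with it Lemma \ref{lem: vanish}(a),(b).

The operator $d_x$ is no longer a derivation. Apart from Lemma \ref{lem: rows}, however, the proofs used only three facts about the $D_i$. They commute with $\delta$, $\iota_V$, $\Phi$, $h$ and the scaling. They preserve the powers of $\cI$, $\cJ$ and $\cK$. They admit integration by parts. All three remain true, the last as summation by parts. The identity $V_QE=-\ell_Q^*E$ follows from Lemma \ref{lem: rows} and the equation $V_Q\varepsilon=d_x\xi$ in the proof of Lemma \ref{lem: start}.

If $x_1$ is a lattice variable, the proofs of faithfulness change as follows. One has $D_1|R_\alpha|^2=|T_1R_\alpha|^2-|R_\alpha|^2$. Differentiating with respect to $T_1u_{t_\alpha}$ instead of $u_{x_1t_\alpha}$ gives $T_1R_\alpha$, and the rest of the argument is the same. \endpf

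%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: involutivity without closure}
\label{sect: cmc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem \ref{th: closed}(c). Let $u=(u^0,\ldots,u^n)$, let $k\neq0$, and set
\[
L\nu=\frac12\sum_i|u_{x_i}|^2\,\nu+k\,u^0\,d_xu^1\wedge\dots\wedge d_xu^n.
\]
Then $E_a=-\Delta u^a+kY_a$, where $Y_a\nu=(-1)^a\bigwedge_{b\neq a}d_xu^b$. So $L$ is of solved form. For $n=2$ we get $\Delta u=k\,u_{x_1}\times u_{x_2}$, the equation satisfied by conformally parametrized surfaces of constant mean curvature. The $n+1$ translations of $\bbR^{n+1}$ are commuting variational symmetries. We denote their times by $t_0,\ldots,t_n$.

The Noether currents are $J_a=\sum_iu^a_{x_i}\nu_i-k\,\Xi_a$. Here $\Xi_a=\pm u^b\bigwedge_{l\neq a,b}d_xu^l$ for a fixed $b\ne a$, with the sign chosen so that $d_x\Xi_a=Y_a\nu$. The Poisson bracket of two charges is, up to sign, the charge of the current $V_\beta J_a$. This current is either zero or $\pm k\bigwedge_{l\neq a,b}d_xu^l$. The product has $n-1$ factors, so for $n\ge2$ it is $d_x$ of an autonomous form. Hence the charges are in involution as local functionals.

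The Lagrangian form can be written down. Put $R^a=\sum_\alpha R^a_\alpha dt_\alpha$, so that $du^a-dt_a=d_xu^a+R^a$. Every monomial of
\[
\bigwedge_{a=0}^n(du^a-dt_a)+(-1)^n\,dt_0\wedge\dots\wedge dt_n
\]
contains some $du^a$. So this form has an autonomous primitive $\mathcal W$, equal to $u^0du^1\wedge\dots\wedge du^n$ plus terms containing a $dt$. Then
\[
\cL=\frac12\sum_i|u_{x_i}|^2\,\nu+\sum_{a,i}u^a_{x_i}R^a\wedge\nu_i+k\,\mathcal W
\]
is an autonomous extension of $L$. Modulo $\cJ^2$, the differential of the first two terms is $-\sum\Delta u^a\,R^a\wedge\nu$, and $\bigwedge_a(d_xu^a+R^a)\equiv\sum Y_aR^a\wedge\nu$. Since $E_aR^a$ is a double zero,
\[
d\cL\equiv(-1)^nk\;dt_0\wedge\dots\wedge dt_n\pmod{\cJ^2}.
\]
Thus $\cL$ is admissible and $c\neq0$. By Theorem \ref{th: closed}(b), no autonomous admissible extension of $L$ is closed on solutions. \endpf

For $n=1$ this is a particle in a constant magnetic field, and $\pm k$ is the Poisson bracket of the two momenta. For $n\ge2$ the same constant is attached to $n+1$ flows at once, and no bracket of two charges detects it.

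%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Example: a gauge system without a Lagrangian form}
\label{sect: gauge}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove Theorem \ref{th: counter}, first for $n=3$. The variables are $x,y,z$, the fields are $\psi,a,b$, and
\[
L=\psi_z(b_x-a_y).
\]
The Euler-Lagrange equations are $\psi_{xz}=\psi_{yz}=(b_x-a_y)_z=0$. Adding an $(x,y)$-gradient to $(a,b)$ is a gauge symmetry. The flows are
\[
\begin{array}{lll}
\psi_{t_1}=\psi_{zz},\quad & a_{t_1}=-a_{zz}+(\psi^2)_x,\quad & b_{t_1}=-b_{zz}+(\psi^2)_y,\\[2pt]
\psi_{t_2}=\psi_{zzz}, & a_{t_2}=a_{zzz}, & b_{t_2}=b_{zzz}.
\end{array}
\]
Each changes $L$ by a total $z$-derivative. They commute on solutions, because
\[
V_1Q_2-V_2Q_1=6\,\big(0,\ (\psi_z\psi_{zz})_x,\ (\psi_z\psi_{zz})_y\big)\in\cI.
\]
Suppose that all solutions of (\ref{eq: system}) are critical for an extension $\cL$ of $L$.
\smallskip

\emph{Step 1: $\cL$ is admissible.} The equations $E=0$ are linear and homogeneous of order two, with constant coefficients. So truncations of formal solutions are polynomial solutions. A polynomial solution, prescribed at any value of $t$, extends to a polynomial solution of (\ref{eq: system}). To see this, evolve first in $t_1$ and then in $t_2$. This is possible because the flows are triangular and $\partial_z$ is locally nilpotent on polynomials. The equations $E=0$ are preserved. The residual $R_1$ satisfies $(\partial_{t_2}-\partial_z^3)R_1=0$, so it stays zero.

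Thus $\delta d\cL$ vanishes on the zero set of $\cJ$. By (\ref{eq: J}) and the linearity of $E$, the ideal $\cJ$ is generated by part of a coordinate system. Hence $\delta d\cL\in\cJ$.
\smallskip

\emph{Step 2: a closed form.} Lemma \ref{lem: rows} gives $\Theta$ with $\delta\cL+d\Theta\in\cJ$. Its part without $dt$ differs from
\[
\theta=\psi_z\,\delta b\wedge dy\wedge dz+\psi_z\,\delta a\wedge dx\wedge dz+(b_x-a_y)\,\delta\psi\wedge dx\wedge dy
\]
by a form which is $d_x$-closed modulo $\cJ$, hence equal to some $d_x\eta$ modulo $\cJ$. After subtracting $d\eta$ from $\Theta$, we may assume that this part is $\theta$.

From now on we work modulo $\cJ$ and $\delta\cJ$. Then $\omega=\delta\Theta$ satisfies $d\omega=0$. Omitting terms with $dy$, write
\[
\omega=W\wedge dx\wedge dz+\sum_{\alpha=1,2}(X_\alpha\wedge dx+Z_\alpha\wedge dz)\wedge dt_\alpha+T\wedge dt_1\wedge dt_2,
\]
where the coefficients are vertical 2-forms and $W=\delta\psi_z\wedge\delta a$. Let $\simeq$ denote equality modulo total $z$-derivatives. The components of $d\omega=0$ along $dx\wedge dz\wedge dt_\alpha$ and $dz\wedge dt_1\wedge dt_2$ give
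\[
D_{t_\alpha}W+D_xZ_\alpha\simeq0,\qquad D_{t_2}Z_1-D_{t_1}Z_2\simeq0.
\]
The flows give $D_{t_2}W\simeq0$ and $D_{t_1}W\simeq D_xS$, where $S=2\psi\,\delta\psi_z\wedge\delta\psi$; here we used $\delta\psi_{xz}=0$. With $Z_1'=Z_1+S$ and $Z_2'=Z_2$, we obtain
\begin{equation}\label{eq: Z}
D_xZ_\alpha'\simeq0,\qquad D_{t_2}Z_1'-D_{t_1}Z_2'\simeq D_{t_2}S.
\end{equation}

\emph{Step 3: symbols.} Express a vertical 2-form $Z$ through spatial derivatives, with $t$ as a parameter. For three solutions of the linear system $E=0$, put
\[
Z(u_1,u_2,u_3)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}Z|_{\epsilon u_1}(u_2,u_3).
\]
Let $s_l=k_1^l+k_2^l+k_3^l$. For $u_j=(e^{k_jz},0,0)$ the value is $\widehat Ze^{s_1z}$, with a symbol
\[
\widehat Z\in\cP=C^\infty(\bbR^5)[k_1,k_2,k_3].
\]
The symbol is a polynomial in $k$ because $Z$ has finite order. All linear combinations of the fields $(e^{kz+k^2t_1+k^3t_2},0,0)$ solve (\ref{eq: system}). Therefore $D_z$, $D_{t_1}$, $D_{t_2}$ act on symbols as
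\[
\partial_z+s_1,\qquad \partial_{t_1}+s_2,\qquad \partial_{t_2}+s_3.
\]
Also $\widehat S=2(k_2-k_3)$.

Let $\cM=\cP/(\partial_z+s_1)\cP$. The operator $\partial_z+s_1$ is monic of degree one in each $k_j$. Division with remainder thus identifies $\cM$ with the polynomials over $C^\infty(\bbR^5)$ in any two of the $k_j$. So multiplication by $k_i$ is injective on $\cM$, and on $\cM/k_j\cM$ for $j\ne i$. In particular, $\bigcap_jk_j\cM=k_1k_2k_3\cM$.

We claim that $\widehat{Z_\alpha'}\in k_j\cM$ for each $j$. Replace $u_j$ by $(g(x),0,0)$, which solves $E=0$ for every function $g$. The value of $Z_\alpha'$ becomes a finite sum $\sum_l g^{(l)}(x)Z^{l}e^{s_1z}$, taken at $k_j=0$, and $Z^0=\widehat{Z_\alpha'}|_{k_j=0}$. Since $g$ is arbitrary, the first equation in (\ref{eq: Z}) shows that $\partial_xZ^{l}+Z^{l-1}$ lies in the image of $(\partial_z+s_1)|_{k_j=0}$ for all $l\ge1$. By descending induction on $l$, so does $Z^0$. This proves the claim.

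Hence $\widehat{Z_\alpha'}=k_1k_2k_3F_\alpha$ in $\cM$, with $F_\alpha\in\cP$.
\smallskip

\emph{Step 4: the contradiction.} The polynomial $s_3-3k_1k_2k_3$ is divisible by $s_1$. So the symbol $2s_3(k_2-k_3)$ of $D_{t_2}S$ equals $6k_1k_2k_3(k_2-k_3)$ in $\cM$. Cancel $k_1k_2k_3$ in the second equation of (\ref{eq: Z}). For some $F_0\in\cP$ we get
\[
6(k_2-k_3)=(\partial_z+s_1)F_0-(\partial_{t_1}+s_2)F_2+(\partial_{t_2}+s_3)F_1.
\]
Apply the map $F\mapsto{\rm Alt}(k_1^2F)/{\rm Alt}(k_1^2k_2)$, where Alt is antisymmetrization in $k_1,k_2,k_3$. The denominator is the Vandermonde polynomial, so the values lie in $C^\infty(\bbR^5)[s_1,s_2,s_3]$. The map commutes with derivatives and with multiplication by the $s_l$, and it sends $k_2-k_3$ to $2$. Thus
\[
12=(\partial_z+s_1)G_0+(\partial_{t_1}+s_2)G_1+(\partial_{t_2}+s_3)G_2,
\]
with $G_l$ polynomial in $s_1,s_2,s_3$. The linear map
\[
f\,s_1^is_2^js_3^l\mapsto(-\partial_z)^i(-\partial_{t_1})^j(-\partial_{t_2})^lf
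\]
annihilates the right-hand side and fixes the left-hand side. This is a contradiction.
\smallskip

For $n>3$, keep $L$ and the flows, and let the fields depend on further variables $w_1,\ldots,w_{n-3}$. In Step 2, use the coefficients that contain all $dw_i$. Then (\ref{eq: Z}) holds up to additional total $w$-derivatives. In Step 3, multiply $u_1$ by $e^{\langle\lambda,w\rangle}$, and apply $f\lambda^\gamma\mapsto(-\partial_w)^\gamma f$ to all symbols. This removes the additional terms and commutes with the other operations, so the same contradiction follows. \endpf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the absence of gauge symmetries, commuting variational symmetries are characterized by multi-time Lagrangian forms in every dimension. Two phenomena have no counterpart in the theory of \cite{S1}. The obstruction to closure can involve $n+1$ flows at once, and for gauge systems commutativity on solutions does not guarantee that a Lagrangian form exists.

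We have not decided whether gauge systems with $n\le2$ can behave as in Theorem \ref{th: counter}. Our methods also require the flows to be local and their times to be continuous. Nonlocal symmetries, such as the higher flows of the KP equation, and fully discrete multi-times are not covered.

\end{document}
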